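\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\ME}{\mathcal{E}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MR}{\mathcal{R}}
\newcommand{\Hit}{\mathsf{H}}
\newcommand{\Com}{\mathsf{G}}
\newcommand{\En}{\mathbb{E}}
\newcommand{\mfe}{\mathfrak{e}}
\newcommand{\vp}{\varphi}
\newcommand{\da}{\dagger}
\newcommand{\lam}{\lambda}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Lim}{\mathrm{Lim}}

\begin{document}

\title[The Energy Density of the Hitchin Section]{Parabolic Weights and the Energy Density\\ of the Hitchin Section}
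\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Deroin and Tholozan, the Hitchin section has the largest energy density in each fiber of the $\SL(2,\CC)$ Hitchin fibration. Dai and Li conjectured that the same holds in every rank. Our main result is that the conjecture is false for every $n\geq3$, on every closed Riemann surface of genus at least two, and that in odd rank it fails by an arbitrarily large factor. The proof follows a parabolic weight through a rescaled limit at a singular point of the spectral curve. For minimal surfaces we prove the conjectured inequality in rank three and disprove it in all ranks $n\geq5$. We also show that its integrated form holds up to a factor of two.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact Riemann surface $\Sigma$ whose genus $g$ is at least two, and let $\MM_n$ be the moduli space of polystable $\SL(n,\CC)$ Higgs bundles on $\Sigma$. By \cite{Hi87,Si88}, each point $(\ME,\vp)$ of $\MM_n$ carries a harmonic metric. This is the same thing as an equivariant harmonic map from the universal cover of $\Sigma$ to $\SL(n,\CC)/\mathrm{SU}(n)$. Up to a constant factor, the energy density of the map is the $2$-form
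$$e(\ME,\vp):=\tfrac{\sqrt{-1}}{2}\Tr(\vp\wedge\vp^{\da})\ .$$
The Hitchin fibration sends $(\ME,\vp)$ to the characteristic polynomial $P$ of $\vp$. It has a section $P\mapsto\Hit(P)$ whose image is a Hitchin component \cite{Hi92}. Dai and Li \cite{DL20} conjectured that
\begin{equation}\label{eq:conj}
e(\ME,\vp)\leq e(\Hit(P))\quad\text{at every point of }\Sigma\ ,
\end{equation}
for every $(\ME,\vp)$ in the fiber over $P$; see also \cite{Li19b,DL22}. The two harmonic maps have the same Hopf differential, so \eqref{eq:conj} says that the pull-back metric of the Hitchin representation dominates all the others in its fiber.

For $n=2$ the inequality is due to Deroin and Tholozan \cite{DT16}, and it is the main step in their proof that surface group representations are dominated by Fuchsian ones. In higher rank it is known on the nilpotent cone \cite{Li22}, and more generally on every fiber containing a symmetric power of a Fuchsian representation \cite{DL22}. It is also known for real cyclic Higgs bundles of rank at most four \cite{DL20}. To our knowledge the general case has remained open for each $n\geq3$. We prove the following.

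\begin{theorem}\label{thm:main}
Let $n\geq3$. There is a nonempty open subset of $\MM_n$, consisting of stable Higgs bundles with smooth spectral curve, on which \eqref{eq:conj} is false. If $n$ is odd, the same is true after the right hand side of \eqref{eq:conj} is multiplied by any given constant.
\end{theorem}

The idea comes from the work of He, Mazzeo, Na and Wentworth \cite{HMNW} on compactifications of $\MM_2$. They describe a limiting configuration by a filtered line bundle on the normalized spectral curve. When locally free spectral data degenerate at a singular point of the curve, the eigenline bundle can jump, but its parabolic weight then changes only by an integer. At a node, such a limit is therefore different from the configuration with weights $(\frac12,\frac12)$. This is how they show that the compactified Kobayashi--Hitchin map is discontinuous.

We apply the same distinction between integral and half-integral weights after magnifying a singular point. The spectral sheaf of the Hitchin section is always locally free. We find rays along which its magnified limit is not, and on which an integral weight forces this limit to split. Another Higgs bundle in the same fiber has weight $\frac12$. Its limit cannot split in the same way, and it keeps more energy near the singular point. The examples are explicit.

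\begin{theorem}\label{thm:rays}
Write $n=m+p$, where $m\geq1$ and $p\geq2$ is even. Let $q\in H^0(K^m)$ have a simple zero at $x$, and let $\zeta$ be a coordinate at $x$ in which $q=\zeta\,d\zeta^m$. For $t>0$ consider the polystable Higgs bundles
$$\Hit_t:=\Hit(y^n-tq\,y^p)\ ,\qquad \Com_t:=\Hit(y^{m+1}-tq\,y)\oplus(\MO,0)^{\oplus(p-1)}\ ,$$
which have the same characteristic polynomial.
\begin{enumerate}
\item If $U_{\rho,t}:=\{|\zeta|<\rho\,t^{-1/(m+1)}\}$, then
$$\lim_{\rho\to\infty}\ \lim_{t\to\infty}\int_{U_{\rho,t}}\bigl(e(\Com_t)-e(\Hit_t)\bigr)=\frac{\pi}{8}\ .$$
\item If $m=1$, the ratio $e(\Com_t)/e(\Hit_t)$ at $x$ tends to infinity with $t$. For $n=3$ it is at least $c\log t$ for some $c>0$ and all large $t$.
\end{enumerate}
\end{theorem}

When $m=1$ these Higgs fields have nonzero trace, and removing the trace affects neither statement.

The harmonic map is conformal, and so gives a possibly branched minimal surface, exactly when $\Tr\vp^2=0$. Under this condition the answer depends on the rank.

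\begin{theorem}\label{thm:minimal}
Inequality \eqref{eq:conj} holds for every $(\ME,\vp)\in\MM_3$ with $\Tr\vp^2=0$. For each $n\geq5$, it fails for some $(\ME,\vp)\in\MM_n$ with $\Tr\vp^2=0$.
\end{theorem}

The unbounded ratios in Theorem \ref{thm:main} do not survive integration. Put $\En(\ME,\vp):=\int_\Sigma e(\ME,\vp)$. If $\lam_1,\dots,\lam_n$ are the roots of $P$, viewed as a multivalued $1$-form, set
$$A(P):=\frac{\sqrt{-1}}{2}\int_\Sigma\sum_i\lam_i\wedge\bar\lam_i\ ,\qquad \En_n:=\frac{\pi(g-1)\,n(n^2-1)}{6}\ .$$

\begin{theorem}\label{thm:total}
For every $(\ME,\vp)\in\MM_n$ with characteristic polynomial $P$,
$$A(P)\leq\En(\ME,\vp)\leq A(P)+\En_n\leq 2\,\En(\Hit(P))\ .$$
The constant $\En_n$ is optimal.
\end{theorem}

For harmonic diffeomorphisms of surfaces, this is the familiar comparison between the energy and the $L^1$ norm of the Hopf differential (see \cite{Wo89}).

A companion conjecture of Dai and Li states that $e(\ME,t\vp)$ is pointwise nondecreasing in $|t|$ (see \cite{Li19b}). It has been proved for cyclic Higgs bundles \cite{DL20} and for Coxeter cyclic $G$-Higgs bundles \cite{ST24}. In Proposition \ref{prop:monotone} we give a short example showing that it, too, is false for every $n\geq3$. We do not decide whether \eqref{eq:conj} holds for minimal surfaces in rank four, whether the Hitchin section maximizes the total energy in each fiber, or whether monotonicity holds on the Hitchin section itself.

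Our analysis rests on estimates of Simpson \cite{Si92} and Mochizuki \cite{Mo16}. The use of a symmetric pairing to single out a harmonic metric is taken from Li--Mochizuki \cite{LM23} and Mochizuki--Szab\'o \cite{MS23}. The rays $y^n-tq\,y^p$ with $p=0,1$ were studied by Collier and Li \cite{CL17}. For $p\geq2$ the spectral curve is nonreduced, and general decoupling results in that situation have been obtained by Sagman and Smillie \cite{SS25}.

Here is the plan of the paper. Section \ref{sec:background} fixes notation and recalls the estimates we quote. Section \ref{sec:reduced} treats the local models with $p=0,1$ and computes their energies. Section \ref{sec:nonreduced} identifies the magnified limit for even $p\geq2$. The two upper bounds are proved in Section \ref{sec:upper}, and the counterexamples are completed in Section \ref{sec:conjectures}. The Appendix contains the matrix inequality needed in rank three.

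\section{Preliminaries on harmonic bundles}\label{sec:background}

This section collects the facts on harmonic metrics and the Hitchin section that will be used later.

\subsection{Harmonic metrics}
Let $K$ be the canonical bundle of $\Sigma$. A Hermitian metric $h$ on a Higgs bundle $(\ME,\vp)$ is \emph{harmonic} if $F_h+[\vp,\vp^\da]=0$. In a coordinate $z$ we write $\vp=f\,dz$ and $\Delta:=\partial_z\partial_{\bar z}$, and $dA$ is the Euclidean area form. Endomorphisms carry the Hilbert--Schmidt norm, so that $e(\ME,\vp)=|f|^2dA$. For a polystable Higgs bundle of degree zero on $\Sigma$, this form does not depend on the choice of harmonic metric. It is unchanged by twisting with a line bundle of degree zero, and replacing $f$ by its traceless part subtracts $\frac1n|\Tr f|^2dA$.

For a local holomorphic section $s$, the equation for $h$ gives
$$\Delta|s|^2=|\nabla_zs|^2+|f^\da s|^2-|fs|^2\ .$$
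Where $s\neq0$ it follows that
\begin{equation}\label{eq:bochner}
\Delta\log|s|^2\geq\frac{|f^\da s|^2-|fs|^2}{|s|^2}\ ,
\end{equation}
with equality at points where $\nabla_zs$ is a multiple of $s$. These formulas also apply to duals, exterior powers and bundles of homomorphisms, on which $f$ acts as a derivation. In particular, $|s|^2$ is subharmonic when $fs=0$. The same holds for a holomorphic homomorphism that intertwines two Higgs fields.

The nonabelian Hodge correspondence is a homeomorphism, and the moduli space of rank $n$, degree zero Higgs bundles is irreducible \cite[Secs.\ 7 and 11]{Si94}. By the first fact and elliptic regularity, $e(\ME,\vp)$ depends continuously on the point of the moduli space, in the uniform topology. By the second, Higgs bundles with smooth spectral curve are dense. Removing the trace and twisting by a nearly trivial line bundle shows that they are dense in $\MM_n$ as well. Their spectral curves are irreducible, so they are stable.

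\subsection{The Hitchin section and its pairing}\label{sub:pairing}
Let $P=y^n+a_1y^{n-1}+\dots+a_n$ with $a_k\in H^0(K^k)$, and let $S$ be the spectral curve defined by $P$ in the total space of $K$. Fix a square root of $K$. Then $\Hit(P)$ is the direct image of $\MO_S$ on $\Sigma$, twisted by $K^{(n-1)/2}$, with the tautological Higgs field. Its underlying bundle is $\bigoplus_{k=0}^{n-1}K^{(n-1)/2-k}$ and its Higgs field is a companion matrix. For $a_1=0$ this is Hitchin's section, and it is stable \cite{Hi92}. Translating $y$ by a holomorphic $1$-form reduces the general case to this one.

In any coordinate $z$, the bundle $\Hit(P)$ is $\MO[y]/(P)$ and $f$ is multiplication by $y$. The formula
\begin{equation}\label{eq:pairing}
Q(s,s'):=\sum\operatorname{Res}\frac{s(y)s'(y)}{P(y)}\,dy\ ,
\end{equation}
summed over the roots of $P$, is the coefficient of $y^{n-1}$ in $ss'$ modulo $P$. It defines a global nondegenerate symmetric pairing for which $f$ is symmetric.

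We call a metric $h$ \emph{compatible} with such a pairing if $Q:\ME\to\ME^*$ is an isometry. In that case $Q(s,s')=h(s,\kappa s')$ for an antilinear isometric involution $\kappa$. The harmonic metric of $\Hit(P)$ is unique up to scale, and the pull-back of its dual by $Q$ is again harmonic. We may therefore scale it to be compatible, and we always do so.

\subsection{Local estimates}
Write $D_R:=\{|z|<R\}$. Parts (i) and (ii) below are Simpson's main estimate and Mochizuki's asymptotic orthogonality, in the form given in \cite[Sec.\ 2]{Mo16}. Part (iii) is the usual consequence of Uhlenbeck's theorem \cite{Uh82} and elliptic regularity (cf.\ \cite[Sec.\ 2]{Si92}).

\begin{theorem}[\cite{Si92,Mo16,Uh82}]\label{thm:estimates}
For harmonic bundles of rank $n$, the following hold.
\begin{itemize}
\item[(i)] If the eigenvalues of $f$ are bounded by $M$ on $D_1$, then $|f|\leq C(M+1)$ on $D_{1/2}$, where $C=C(n)$.
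\item[(ii)] Let $\Lambda\subset\CC$ be a finite set whose points have minimal mutual distance $d\geq1$ and modulus at most $Md$. Suppose that on $D_1$ every eigenvalue of $f$ lies within $d/100$ of $\Lambda$. Let $\Pi_\alpha$ be the spectral projection of $f$ for the eigenvalues near $\alpha\in\Lambda$. Then $|\Pi_\alpha-\Pi_\alpha^\da|\leq Ce^{-\epsilon d}$ on $D_{1/2}$, where $C,\epsilon>0$ depend only on $n$ and $M$.
\item[(iii)] Consider harmonic bundles on discs $D_{R_i}$, $R_i\to\infty$, whose Higgs fields are locally uniformly bounded. In suitable unitary trivializations, a subsequence converges smoothly on compact sets to a harmonic bundle on $\CC$. Holomorphic tensors with locally uniformly bounded norms converge along a further subsequence.
\end{itemize}
\end{theorem}

We shall apply this to the polynomials
$$P_p:=y^p(y^m-z)\ ,\qquad m\geq1\ ,\ p\geq0\ .$$
The integer $m$ is fixed until the end of Section \ref{sec:nonreduced}, and constants depend only on $m$ and $p$. The distinct roots of $P_p$ are separated by at least $c|z|^{1/m}$, and on a unit disc far from the origin they vary by $O(|z|^{1/m-1})$. Hence there is $\rho_0\geq1$ with the following property. Every harmonic bundle on $D_R$ with characteristic polynomial $P_p$ satisfies, for $\rho_0\leq|z|\leq R-1$,
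\begin{equation}\label{eq:outer}
|f|\leq C|z|^{1/m}\ ,\qquad|\Pi_\lam-\Pi_\lam^\da|\leq C\delta\ ,\qquad\delta:=\exp(-\epsilon|z|^{1/m})\ .
\end{equation}
Here $\Pi_\lam$ is the projection onto the generalized eigenspace of a root $\lam$. Any projection $\Pi$ satisfies
\begin{equation}\label{eq:proj}
|\Pi|^2=\rank\Pi+\tfrac12|\Pi-\Pi^\da|^2\ ,
\end{equation}
so the $\Pi_\lam$ are bounded in this region.

Finally, let $\MR_p$ be the Higgs bundle $\MO[y]/(P_p)$ on $\CC$, with $f=y$ and the pairing \eqref{eq:pairing}.

\section{Reduced spectral curves and the model metrics}\label{sec:reduced}

In this section $p\in\{0,1\}$, and $N:=m+p$ is the rank of $\MR_p$. We show that $\MR_p$ has a canonical harmonic metric, and we compute its energy.

\subsection{Convergence to the model}
For $z\neq0$ the roots of $P_p$ are simple. The \emph{limiting configuration metric} is
\begin{equation}\label{eq:hlim}
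h^{\Lim}(s,s):=\sum_{P_p(\lam)=0}\frac{|s(\lam)|^2}{|P_p'(\lam)|}\ .
\end{equation}
It is the metric for which a $Q$-orthonormal basis of eigenvectors $v_\lam$ is unitary. The next statement belongs to the theory developed in \cite{LM23,MS23}. We include the argument because it is brief.

\begin{proposition}\label{prop:model}
There is a unique compatible harmonic metric $h^{(p)}$ on $\MR_p$ over $\CC$, and $h^{(p)}=(1+O(\delta))h^{\Lim}$ at infinity. Any sequence of compatible harmonic metrics on $\MR_p|_{D_{R_i}}$ with $R_i\to\infty$ converges to $h^{(p)}$ uniformly on compact sets.
\end{proposition}

\begin{proof}
Let $h$ be compatible and harmonic on $D_R$, and let $\rho_0\leq|z|\leq R-1$. Since $\Pi_\lam=Q(v_\lam,\cdot)v_\lam$, compatibility, \eqref{eq:outer} and \eqref{eq:proj} give $|v_\lam|^2=|\Pi_\lam|=1+O(\delta)$. For $\lam\neq\mu$,
$$h(v_\lam,v_\mu)=h\bigl((\Pi_\lam-\Pi_\lam^\da)v_\lam,v_\mu\bigr)=O(\delta)\ .$$
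Thus $h=(1+O(\delta))h^{\Lim}$.

Let $h'$ be a second such metric. The function $\Tr(h^{-1}h')$ is the squared norm of the identity map $(\MR_p,h)\to(\MR_p,h')$, so it is subharmonic. For $\rho_0\leq\rho\leq R-1$, it is therefore at most $N+C\exp(-\epsilon\rho^{1/m})$ on $D_\rho$. Compatibility gives $\det(h^{-1}h')=1$. Positive numbers with product $1$ and mean close to $1$ are all close to $1$. This proves uniqueness, and it shows that any sequence as in the statement converges locally uniformly.

By Theorem \ref{thm:estimates}(i) and (iii), the frame $1,y,\dots,y^{N-1}$ converges along a subsequence to a holomorphic frame of a harmonic bundle. So the limit metric is harmonic. Sequences as in the statement exist: restrict the harmonic metric of $\Hit(y^N-tq\,y^p)$ to a neighborhood of a simple zero of $q$, as in Section \ref{sub:rays}.
\end{proof}

\subsection{The energy of the model metrics}
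Let $\mfe_p:=|f|^2$, computed with $h^{(p)}$. The following is an identity of Pohozaev type. For $p=0$, compare the regulated norm computed by Fredrickson and Neitzke \cite{FN17}.

\begin{proposition}\label{prop:energy}
For $p\in\{0,1\}$,
$$\int_\CC\bigl(\mfe_p-m|z|^{2/m}\bigr)\,dA=\frac{\pi N(N^2-1)}{24\,m(m+1)}\ .$$
In particular, $\int_\CC(\mfe_1-\mfe_0)\,dA=\pi/8$.
\end{proposition}

\begin{proof}
We first diagonalize $h=h^{(p)}$. Put $s_k:=y^k$ for $0\leq k<m$, and if $p=1$ put $s_m:=y^m-z/2$. For $\theta\in\mathbb{R}$, the substitution $s(y)\mapsto s(e^{-i\theta/m}y)$ lifts the rotation $z\mapsto e^{i\theta}z$ to $\MR_p$. It multiplies $\vp$, $Q$ and each $s_k$ by constants of modulus one. By uniqueness it preserves $h$, so the functions $|s_k|$ are radial. Taking $\theta=2\pi$ shows that $s_j\perp s_k$ unless $m$ divides $j-k$.

This leaves only the pair $s_0,s_m$ when $p=1$. In that case $Q(s_j,s_k)$ is $1$ for $j+k=m$ and $0$ otherwise. Hence $\kappa s_0$ is orthogonal to $s_0,\dots,s_{m-1}$. It therefore lies in the span of $s_0$ and $s_m$, and it is not a multiple of $s_0$. Since it is $Q$-isotropic, it is a multiple of $s_m$. So the frame is orthogonal.

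Now set
$$r:=\log|z|\ ,\qquad w_k:=\frac{2k-N+1}{2m}\ ,\qquad u_k(r):=\log|s_k|^2-2w_kr\ .$$
By homogeneity, the coefficient of $s_j$ in $fs_k$ is a constant multiple of $z^{(k+1-j)/m}$. It follows that
$$\mfe_p=|z|^{2/m}W(u)\ ,\qquad W(u)=\sum_{j,k}c_{jk}e^{u_j-u_k}\ ,$$
with constants $c_{jk}\geq0$. Equality holds in \eqref{eq:bochner} for each $s_k$. With $\beta:=2+2/m$, this reads $u_k''=4e^{\beta r}\,\partial W/\partial u_k$. Consequently the function
$$J(r):=\tfrac18\sum_k(u_k')^2-e^{\beta r}(W-m)$$
satisfies $J'=-\beta e^{\beta r}(W-m)$.

The metric is smooth at the origin. So as $r\to-\infty$ we have $u_k'\to-2w_k$ and $J\to\frac12\sum w_k^2$. At infinity, Proposition \ref{prop:model} gives $W-m=O(\delta)$ and $[f,f^\da]=O(|z|^{2/m}\delta)$, so that $u_k''\to0$. By \eqref{eq:hlim}, $h^{\Lim}(s_k,s_k)$ is a positive constant times $|z|^{2w_k}$, so $u_k$ has a finite limit. Hence $u_k'\to0$ and $J\to0$ as $r\to+\infty$. We conclude that
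$$\int_\CC\bigl(\mfe_p-m|z|^{2/m}\bigr)dA=2\pi\int_{-\infty}^{\infty}e^{\beta r}(W-m)\,dr=\frac{\pi}{\beta}\sum_kw_k^2=\frac{\pi}{\beta}\cdot\frac{N(N^2-1)}{12m^2}\ .$$
This equals $\pi(m-1)/24$ for $p=0$ and $\pi(m+2)/24$ for $p=1$.
\end{proof}

\section{Nonreduced spectral curves and the weight of the kernel}\label{sec:nonreduced}

We now let $p\geq2$. Compatible harmonic metrics on $\MR_p$ over larger and larger discs no longer converge. The harmonic bundles they define still converge in unitary gauge, and in this section we identify the limiting energy density for even $p$. Throughout, $\Pi$ is the spectral projection for the root $0$. It is a polynomial in $f$ whose coefficients are fixed holomorphic functions of $z\neq0$.

\subsection{Decay of the nilpotent part}

\begin{lemma}\label{lem:nilpotent}
For large $R$, every harmonic bundle on $D_R$ with characteristic polynomial $P_p$ satisfies
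$$|f(f^m-z)|\leq\frac{C}{\log R}\qquad\text{for }|z|\leq(R-1)^{1/2}\ .$$
\end{lemma}

\begin{proof}
On the annulus $\rho_0<|z|<R-1$ write $f=\nu+f'$, where $\nu:=f\Pi$ and $f':=f(1-\Pi)$. Then $\nu$ is holomorphic, nilpotent, and commutes with $f$. A nonzero nilpotent matrix is not normal, so compactness of the unit sphere gives $|[\nu^\da,\nu]|\geq c|\nu|^2$. Moreover,
$$f'^{\da}\nu=f'^{\da}(\Pi-\Pi^\da)\nu\ ,\qquad\nu f'^{\da}=\nu(\Pi-\Pi^\da)f'^{\da}\ ,$$
so $|[f'^\da,\nu]|\leq C|z|^{1/m}\delta\,|\nu|$ by \eqref{eq:outer}. We apply \eqref{eq:bochner} in $\End\ME$. Where $\nu\neq0$,
$$\Delta\log|\nu|^2\geq\frac{|[f^\da,\nu]|^2}{|\nu|^2}\geq c|\nu|^2-C|z|^{2/m}\delta^2\geq c|\nu|^2-C_1|z|^{-3}\ .$$
Since $\Delta|z|^{-1}=\frac14|z|^{-3}$, the function $\gamma:=|\nu|^2\exp(4C_1/|z|)$ satisfies $\Delta\log\gamma\geq c'\gamma$ away from its zeros.

By the Ahlfors--Schwarz lemma, $\gamma|dz|^2$ is at most a constant times the Poincar\'e metric of the annulus. On the circle $|z|^2=\rho_0(R-1)$, that metric is $\pi^2|dz|^2/(|z|\log((R-1)/\rho_0))^2$. So $|z||\nu|\leq C/\log R$ on this circle. Now $(f^m-z)(1-\Pi)=0$, and therefore
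$$|f(f^m-z)|=|(f^m-z)\nu|\leq C|z||\nu|\leq C/\log R$$
on the same circle. The endomorphism $f(f^m-z)$ is holomorphic on all of $D_R$ and commutes with $f$. Its squared norm is subharmonic, so the bound holds inside the circle as well.
\end{proof}

\subsection{The weight of the kernel}
The relation $f(f^m-z)=0$ leaves only two possibilities at the singular point.

\begin{lemma}\label{lem:length}
Let $(\ME,f\,dz)$ be a Higgs bundle near $0\in\CC$ with characteristic polynomial $P_p$ and $f(f^m-z)=0$. Suppose that $f$ is symmetric for a nondegenerate holomorphic symmetric pairing $Q$. Let $V$ be the kernel sheaf of $f$, and let $d$ be the order of vanishing of $\det(Q|_V)$ at $0$. Then $V$ is a subbundle of rank $p$, and $d\in\{0,1\}$.
\end{lemma}

\begin{proof}
For $z\neq0$ the matrix $f$ is diagonalizable, so $V$ has rank $p$. It is saturated, hence a subbundle. We work with stalks at $0$. If $V^\perp$ is the $Q$-orthogonal of $V$, then $Q$ identifies $\ME/V^\perp$ with $V^*$. So
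$$d=\dim_\CC\ME/(V+V^\perp)\ .$$
The module $M:=\ME/V$ is free of rank $m$, and $f^m=z$ on $M$. In particular $f$ is injective on $M$, and $m\dim(M/fM)=\dim(M/zM)=m$. As $f$ is symmetric, $f\ME\subset V^\perp$. Thus $\ME/(V+V^\perp)$ is a quotient of the one dimensional space $M/fM$.
\end{proof}

In the language of \cite[Sec.\ 3]{HMNW}, the singular flat metric $|Q(\sigma,\sigma)|$ makes $\det V$ a weighted line bundle of weight $d/2$. For the generalized kernel in $\MR_p$ the corresponding weight is $p/2$. The line bundle may jump in a limit, but the filtered line bundle does not, so the weight is preserved modulo $\mathbb{Z}$. This decides between the two cases.

\begin{theorem}\label{thm:even}
Let $p\geq2$ be even, and let $h_i$ be compatible harmonic metrics on $\MR_p|_{D_{R_i}}$ with $R_i\to\infty$. Then $|f|^2_{h_i}\to\mfe_0$ uniformly on compact sets.
\end{theorem}

\begin{proof}
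It is enough to prove this along a subsequence of any given sequence. Put $a:=y^m-z$ and
$$\sigma:=a\wedge ya\wedge\dots\wedge y^{p-1}a\ .$$
For $z\neq0$, the section $\sigma$ spans the top exterior power of the image of $\Pi$. By \eqref{eq:pairing}, $Q(y^ja,y^ka)=\operatorname{Res}_{y=0}y^{j+k-p}a\,dy$. This vanishes for $j+k\geq p$ and equals $-z$ for $j+k=p-1$. Hence
\begin{equation}\label{eq:weight}
Q(\sigma,\sigma)=\pm z^p\ .
\end{equation}
The projection $\Pi$ is $Q$-symmetric, so $\bigwedge^p\Pi=Q(\sigma,\cdot)\sigma/Q(\sigma,\sigma)$. By compatibility and \eqref{eq:outer},
$$|\sigma|^2_{h_i}=|z|^p\,\bigl|{\textstyle\bigwedge^p}\Pi\bigr|\leq C|z|^p\qquad\text{for }\rho_0\leq|z|\leq R_i-1\ .$$
Since $f\sigma=0$, the function $|\sigma|^2_{h_i}$ is subharmonic. It is therefore uniformly bounded on compact subsets of $\CC$.

By Theorem \ref{thm:estimates}(i) and (iii), we may assume that the harmonic bundles converge to a harmonic bundle $(\ME,f\,dz,h)$ on $\CC$, and that $Q$ and $\sigma$ converge with them. We use the same letters for the limits. The characteristic polynomial is still $P_p$. The pairing is compatible with $h$, hence nondegenerate, and \eqref{eq:weight} still holds. Lemma \ref{lem:nilpotent} gives $f(f^m-z)=0$.

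Let $V$ and $d$ be as in Lemma \ref{lem:length}. The identity $(\bigwedge^p\Pi)\sigma=\sigma$ passes to the limit for $z\neq0$, so $\sigma$ is a holomorphic section of $\det V$. If it vanishes to order $j$ at the origin, then \eqref{eq:weight} gives $p=2j+d$. Since $p$ is even, $d=0$.

Thus $\ME=V\oplus V^\perp$ over all of $\CC$, and $\Pi$ extends holomorphically across the origin. The function $|\Pi|^2$ is subharmonic, and it tends to $p$ at infinity by \eqref{eq:outer} and \eqref{eq:proj}. The maximum principle and \eqref{eq:proj} give $\Pi=\Pi^\da$. So the splitting is orthogonal, $f$ vanishes on $V$, and $h$ restricts to a compatible harmonic metric on $V^\perp$.

The spectral curve of $V^\perp$ is $y^m=z$, which is the complex line with coordinate $y$. So $V^\perp$ is the direct image of a holomorphic line bundle on this line. That line bundle is trivial, and $V^\perp\cong\MR_0$ as a Higgs bundle. A nondegenerate pairing on $\MR_0$ for which $y$ is symmetric is an $\MO[y]$-linear isomorphism $\MR_0\to\MR_0^*$. It therefore differs from \eqref{eq:pairing} by a nowhere vanishing entire function of $y$. After multiplying by a square root of this function, the isomorphism $V^\perp\cong\MR_0$ preserves the pairings. By Proposition \ref{prop:model} it takes $h$ to $h^{(0)}$. Hence $|f|^2_h=\mfe_0$.
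\end{proof}

\subsection{A rate in rank three}
When $m=1$ the bundle $\MR_0$ has rank one, and $\mfe_0=|z|^2$ vanishes at the origin. For $p=2$ we can estimate how fast this value is approached.

\begin{proposition}\label{prop:rate}
Let $m=1$. For large $R$, every compatible harmonic metric on $\MR_2|_{D_R}$ satisfies $|f|^2\leq C/\log R$ at $z=0$.
\end{proposition}

\begin{proof}
Consider the sections $v:=y^2$ and $b:=y^2-zy$. For any section $s(y)$, formula \eqref{eq:pairing} gives $Q(v,s)=s(z)$ and $Q(b,s)=s(0)$. Therefore
$$z^2(1-\Pi)=Q(v,\cdot)v\ ,\qquad f(f-z)=Q(b,\cdot)b\ .$$
By Lemma \ref{lem:nilpotent}, $|b|^2\leq C/\log R$ for $|z|\leq\rho_0$. By \eqref{eq:outer}, $|v|\leq C$ on the circle $|z|=\rho_0$. So the section $y=(v-b)/z$ has bounded norm on this circle. Inside the circle, \eqref{eq:bochner} and Theorem \ref{thm:estimates}(i) give $\Delta\log|y|_h^2\geq-|f|^2\geq-C$. Hence $|y|_h\leq C$ at the origin.

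At $z=0$ the fiber is $\CC[y]/(y^3)$, and $f=Q(b,\cdot)y+Q(y,\cdot)b$. Thus $|f|\leq2|b||y|_h$ there.
\end{proof}

\section{Upper bounds along the Hitchin fibers}\label{sec:upper}

This section is independent of the previous two. We prove the conjectured inequality for minimal surfaces in rank three, and then the bound on the total energy.

\subsection{Minimal surfaces in rank three}
Let $q\in H^0(K^3)$. The harmonic metric of the cyclic Higgs bundle $\Hit(y^3-q)$ is diagonal in the frame $1,y,y^2$ \cite{Ba15}. By compatibility, the squared norms of these vectors are $\gamma^{-1},1,\gamma$, where $\gamma|dz|^2$ is a conformal metric on $\Sigma$. The equality case of \eqref{eq:bochner} gives
\begin{equation}\label{eq:titeica}
\Delta\log\gamma=\gamma-\frac{|q|^2}{\gamma^2}\ ,\qquad e(\Hit(y^3-q))=\Bigl(2\gamma+\frac{|q|^2}{\gamma^2}\Bigr)dA\ .
\end{equation}
We compare $\gamma$ with the operator norm $\|f\|$ of an arbitrary Higgs field in the fiber.

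\begin{proposition}\label{prop:rank3}
Let $(\ME,\vp)\in\MM_3$ have characteristic polynomial $y^3-q$. Then $\|f\|^2\leq\gamma$ and $e(\ME,\vp)\leq e(\Hit(y^3-q))$ everywhere.
\end{proposition}

\begin{proof}
Put $u:=\|f\|^2$, so that $u/\gamma$ is a continuous function on $\Sigma$. Suppose that its maximum, attained at $x$, exceeds $1$. Choose unit vectors $\xi,\eta\in\ME_x$ with $f\xi=\|f\|\eta$. Then also $f^\da\eta=\|f\|\xi$. Extend $\xi$ and $h(\cdot,\eta)$ to local holomorphic sections $s$ of $\ME$ and $s'$ of $\ME^*$ whose covariant derivatives vanish at $x$. The function
$$\psi:=\log|s'(fs)|^2-\log|s|^2-\log|s'|^2$$
is smooth near $x$, and $\psi\leq\log u$ with equality at $x$. So $\psi-\log\gamma$ has a local maximum at $x$.

The first term of $\psi$ is harmonic. By the equality case of \eqref{eq:bochner} and Lemma \ref{lem:matrix}, at $x$ we have
$$\Delta\psi=2u-|f^\da\xi|^2-|f\eta|^2\geq u-\frac{|q|^2}{u^2}>\gamma-\frac{|q|^2}{\gamma^2}=\Delta\log\gamma\ .$$
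This is impossible at a local maximum, so $u\leq\gamma$.

The eigenvalues $\alpha_1,\alpha_2,\alpha_3$ of $f^\da f/\gamma$ thus lie in $[0,1]$, and their product is $|q|^2/\gamma^3$. Such numbers satisfy $\alpha_1+\alpha_2+\alpha_3\leq2+\alpha_1\alpha_2\alpha_3$. In view of \eqref{eq:titeica}, this is the second assertion.
\end{proof}

\subsection{The total energy}
We pass to a branched cover on which the eigenvalues are single valued, and compute the degrees of the invariant subbundles there. If $s$ denotes local holomorphic generators of a Hermitian line bundle $L$ on a compact Riemann surface, then
\begin{equation}\label{eq:degree}
\int\Delta\log|s|^2\,dA=-\pi\deg L\ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:total}]
The first inequality is Schur's inequality $\sum|\lam_i|^2\leq|f|^2$.

For the second, we may assume by continuity that the spectral curve $S$ is smooth. Then $\ME$ is the direct image of a line bundle $\ML$ on $S$ of degree $n(n-1)(g-1)$ \cite{BNR}. Choose a connected branched cover $\tau:\Sigma'\to\Sigma$, of degree $\ell$, on which $P$ splits. Each root $\lam_k$ defines a map $\Sigma'\to S$ of degree $\ell/n$.

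Locally $\tau^*\ME\cong\MO[y]/(P)$. The multiples of the monic polynomial $\prod_{i>k}(y-\lam_i)$ form an invariant subbundle $F_k$ of rank $k$. Multiplication by this polynomial induces an isomorphism
$$\lam_k^*\ML\otimes\tau^*K^{-(n-k)}\cong F_k/F_{k-1}\ .$$
Therefore $\deg(F_k/F_{k-1})=\ell(g-1)(2k-n-1)$, and $\deg F_k=-\ell(g-1)k(n-k)$.

In a unitary frame adapted to this flag, $f=(f_{ij})$ is upper triangular with diagonal entries $\lam_i$. Away from the branch points, \eqref{eq:bochner} for a generator $s$ of $\det F_k$ reads
$$\Delta\log|s|^2\geq\sum_{i\leq k<j}|f_{ij}|^2\ .$$
Summing over $k$ and using \eqref{eq:degree}, we find
$$\ell\bigl(\En(\ME,\vp)-A(P)\bigr)=\int_{\Sigma'}\sum_{i<j}|f_{ij}|^2dA\leq\pi\ell(g-1)\sum_{k=1}^{n-1}k(n-k)=\ell\,\En_n\ .$$

For the last inequality it remains to show that $\En(\Hit(P))\geq\En_n$. This is known, even pointwise \cite{Li19a}, and the integrated form follows in the same way. Let $G_k\subset\Hit(P)$ be spanned by $1,\dots,y^{k-1}$. It has degree $(g-1)k(n-k)$, and $fG_k\subset G_{k+1}$. In a unitary frame adapted to this flag, \eqref{eq:bochner} gives $\Delta\log|s|^2\geq-|f_{k+1,k}|^2$ for a generator $s$ of $\det G_k$. Now integrate and sum over $k$.

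Taking $P=y^n$, we get $A(P)=0$ and $\En(\Hit(P))=\En_n$. So the constant cannot be lowered.
\end{proof}

\section{The conjectures of Dai and Li}\label{sec:conjectures}

We now return to the Higgs bundles $\Hit_t$ and $\Com_t$ and prove the remaining theorems of the Introduction.

\subsection{Behavior along rays}\label{sub:rays}
Suppose that $q=\zeta\,d\zeta^m$ on the disc $|\zeta|<r_0$. Such a coordinate exists at any simple zero: take a suitable constant multiple of $(\int_xq^{1/m})^{m/(m+1)}$. In the coordinate $z:=t^{1/(m+1)}\zeta$ we have $tq=z\,dz^m$, and the disc has radius $R_t:=r_0t^{1/(m+1)}$. By Section \ref{sub:pairing}, for every $k\geq0$ the restriction of $\Hit(y^k(y^m-tq))$ to this disc is $\MR_k|_{D_{R_t}}$, with a compatible harmonic metric.

\begin{proof}[Proof of Theorem \ref{thm:rays}]
The trivial summands of $\Com_t$ carry no energy. By Proposition \ref{prop:model} and Theorem \ref{thm:even},
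$$e(\Com_t)\longrightarrow\mfe_1\,dA\ ,\qquad e(\Hit_t)\longrightarrow\mfe_0\,dA$$
uniformly on compact subsets of the $z$-plane. Since $U_{\rho,t}=\{|z|<\rho\}$, part (1) follows from Proposition \ref{prop:energy}.

Let $m=1$. Then $\mfe_0(0)=0$, while $\mfe_1(0)>0$ because $y$ acts nontrivially on $\CC[y]/(y^2)$. So the ratio at $x$ tends to infinity. The rate for $n=3$ is Proposition \ref{prop:rate} with $R=r_0t^{1/2}$.
\end{proof}

\subsection{Maximality of the Hitchin section}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $p=2$ and $m=n-2$. The linear system $|K^m|$ has positive degree and no base points, so a general $q$ has a simple zero. Both $\Hit_t$ and $\Com_t$ have trivial determinant. If $m=1$, we replace their Higgs fields by the traceless parts. This subtracts the same form from both energy densities, that form vanishes at $x$, and $\Hit_t$ remains in the Hitchin section. By Theorem \ref{thm:rays}(1), $\Com_t$ violates \eqref{eq:conj} at some point when $t$ is large.

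Both sides of \eqref{eq:conj} are continuous on $\MM_n$, so the Higgs bundles that violate it form a nonempty open set. This set meets the dense open set where the spectral curve is smooth.

If $n$ is odd, take instead $m=1$ and $p=n-1$, and argue in the same way using Theorem \ref{thm:rays}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
The first assertion is Proposition \ref{prop:rank3}. If $n\geq5$, then $m=n-2\geq3$, so the coefficients of $y^{n-1}$ and $y^{n-2}$ in $y^n-tq\,y^2$ vanish. The counterexample $\Com_t$ therefore has $\Tr\vp=0$ and $\Tr\vp^2=0$.
\end{proof}

\subsection{Monotonicity along the $\CC^*$ action}
In the next example, as in Proposition \ref{prop:rate}, a Higgs field that is nonzero at a point has a limit that vanishes there. This time no magnification is needed.

\begin{proposition}\label{prop:monotone}
Let $n\geq3$. There are a stable $(\ME,\vp)\in\MM_n$ with smooth spectral curve, a point $x\in\Sigma$ and a number $t>1$ such that $e(\ME,t\vp)<e(\ME,\vp)$ at $x$.
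\end{proposition}

\begin{proof}
Let $L$ be an odd theta characteristic and $0\neq a\in H^0(L)$. As $\deg L=g-1>0$, the section $a$ has a zero $x$. For $c\in\CC$ put
$$\ME:=L\oplus\MO\oplus L^{-1}\ ,\qquad\vp_c:=\begin{pmatrix}0&0&0\\a&0&0\\c&a&0\end{pmatrix}.$$
Away from the zeros of $a$, the field $\vp_c$ has a single Jordan block. So the only proper nonzero invariant subbundles are $L^{-1}$ and $\MO\oplus L^{-1}$, and $(\ME,\vp_c)$ is stable for every $c$. Conjugation by $\operatorname{diag}(t^{-1},1,t)$ identifies $t\vp_1$ with $\vp_{1/t}$. Thus $e(\ME,t\vp_1)\to e(\ME,\vp_0)$ as $t\to\infty$.

At $x$ we have $\vp_0=0$ and $\vp_1\neq0$, so $e(\ME,t\vp_1)<e(\ME,\vp_1)$ there for large $t$. Fix such a $t$ and add $n-3$ trivial summands. The strict inequality persists on a neighborhood in $\MM_n$, and this neighborhood contains Higgs bundles with smooth spectral curve.
\end{proof}

\appendix

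\section{An inequality for $3\times3$ matrices}

Here we prove the estimate used in Proposition \ref{prop:rank3}.

\begin{lemma}\label{lem:matrix}
Let $f\neq0$ be an endomorphism of a three dimensional Hermitian space, with characteristic polynomial $y^3-q$. If $\xi,\eta$ are unit vectors with $f\xi=\|f\|\eta$, then
$$|f\eta|^2+|f^\da\xi|^2\leq\|f\|^2+\frac{|q|^2}{\|f\|^4}\ .$$
\end{lemma}

\begin{proof}
Normalize $\|f\|=1$. In a unitary basis whose first vector is $\xi$, we may write $f=U\operatorname{diag}(1,a,b)$ with $U$ unitary and $a,b\in[0,1]$. Then $\eta=U\xi$ and $|q|=ab$. Put $d_i:=|U_{ii}|^2$. The rows and columns of $U$ are unit vectors, which gives
$$|U_{12}|^2+|U_{21}|^2=1-d_1-d_2+d_3\ ,\qquad|U_{13}|^2+|U_{31}|^2=1-d_1+d_2-d_3\ .$$
Consequently
\begin{equation}\label{eq:sum}
|f\eta|^2+|f^\da\xi|^2=a^2+b^2+(2-a^2-b^2)d_1-(a^2-b^2)(d_2-d_3)\ .
\end{equation}

The principal $2\times2$ minor of $U$ complementary to $U_{ii}$ equals $\det(U)\,\overline{U_{ii}}$. The conditions $\Tr f=0$ and $\Tr\bigwedge^2f=0$ therefore become
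$$aU_{22}+bU_{33}=-U_{11}\ ,\qquad bU_{22}+aU_{33}=-ab\,U_{11}\ .$$
Take squared moduli and subtract. The cross terms cancel, and we obtain
$$(a^2-b^2)(d_2-d_3)=(1-a^2b^2)d_1\ .$$
So the right hand side of \eqref{eq:sum} equals $a^2+b^2+(1-a^2)(1-b^2)d_1$. Since $d_1\leq1$, this is at most $1+a^2b^2$.
\end{proof}

\end{document}
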